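\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{On intermediate Diophantine exponents and the best possible exponent in Nesterenko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{roy}{Roy's theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Nesterenko's theorem bounds from below the angle between a line and a rational subspace of dimension $d$, given a sequence of small linear forms. We find the best possible exponent in this bound, and the exact range of $d$, for all values of the parameters and in every ambient dimension. By the same method we extend Schmidt and Summerer's transference inequalities to all the intermediate exponents $\omega_j$ and complement them with opposite inequalities. All these bounds are sharp: they determine the spectra of the triples $(\hat\omega,\omega,\omega_j)$ and $(\hat\lambda,\lambda,\omega_j)$ for every $j$ and every dimension.
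\end{abstract}

\section{Introduction}\label{sec:intro}

The starting point of this paper is the work \cite{GM} of German and Moshchevitin. From a single lemma on empty cylinders they deduce both Schmidt and Summerer's transference inequalities and Nesterenko's theorem on approximation by rational subspaces.

Let $n\geq2$, let $\pmb\theta=(\theta_1,\ldots,\theta_n)\in\R^n$, and let $\ell$ be the line spanned by $(1,\theta_1,\ldots,\theta_n)$. We write $r(\vec x)$ and $h(\vec x)$ for the Euclidean distances from $\vec x\in\R^{n+1}$ to $\ell$ and to $\ell^\perp$. For a rational subspace $\cL$ we write $H(\cL)$ for the covolume of $\cL\cap\Z^{n+1}$ and $\varphi(\cL)$ for the tangent of the angle between $\ell$ and $\cL$. Whenever Diophantine exponents are discussed, $1,\theta_1,\ldots,\theta_n$ are assumed linearly independent over $\Q$.

\begin{definition}
The exponent $\omega$ (resp.\ $\hat\omega$) is the supremum of those $\gamma$ for which the system $r(\vec x)\leq t$, $h(\vec x)\leq t^{-\gamma}$ has a nonzero integer solution for an unbounded set of $t>0$ (resp.\ for all large $t$). Interchanging $r$ and $h$ gives the exponents $\lambda$ and $\hat\lambda$.
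\end{definition}

\begin{definition}
For $0\leq j\leq n-1$ the \emph{intermediate exponent} $\omega_j$ is the supremum of those $\gamma$ for which $\varphi(\cL)\leq H(\cL)^{-1-\gamma}$ for infinitely many rational subspaces $\cL$ of dimension $j+1$. Thus $\omega_0=\lambda$ and $\omega_{n-1}=\omega$.
\end{definition}

We recall what is known. By the work of Schmidt \cite{Sch} and Laurent \cite{L2},
\begin{equation}\label{eq:SL}
(n-j)(1+\omega_j)\quad\text{and}\quad(j+1)(1+\omega_j^{-1})\quad\text{are nondecreasing in }j.
\end{equation}
Roy \cite{R2} showed that \eqref{eq:SL} and $\omega_0\geq1/n$ describe the spectrum of $(\omega_0,\ldots,\omega_{n-1})$. Bugeaud and Laurent \cite{BL} refined \eqref{eq:SL} by means of the uniform exponents, and in 2013 Schmidt and Summerer \cite{SS} proved that
\begin{equation}\label{eq:SS}
\hat\omega\leq\frac{1+\omega}{1+\lambda}\,,\qquad
\hat\lambda\leq\frac{1+\omega^{-1}}{1+\lambda^{-1}}\,.
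\end{equation}
For $n=2$ the spectrum of the four classical exponents was found by Laurent \cite{L1}. For larger $n$ Schleischitz \cite{Schl} described the cases of equality in the Bugeaud--Laurent inequalities.

Given positive $\alpha$ and $\beta$, set
\[
N=n+1,\qquad B=1+\beta,\qquad g=\beta/\alpha,\qquad [j]=1+g+\ldots+g^{j-1},\qquad[0]=0.
\]
As in \cite{GM}, we treat two dual situations together. For $1\leq k\leq n$ we put
\begin{align*}
&\text{Case 1 }(\omega<\infty):&&(\alpha,\beta)=(\hat\omega,\omega),&&\xi_k=\frac{1+\omega}{1+\omega_{n-k}}\,;\\
&\text{Case 2 }(\lambda<\infty):&&(\alpha,\beta)=(\hat\lambda^{-1},\lambda^{-1}),&&\xi_k=\frac{1+\lambda^{-1}}{1+\omega_{k-1}^{-1}}\,.
\end{align*}
In this notation Dirichlet's theorem and the inequalities of Marnat and Moshchevitin \cite{MM} (see also \cite{NPR}) read
\begin{equation}\label{eq:MM}
n\leq\alpha\leq[n]\quad\text{in Case 1},\qquad[n]\leq\alpha\leq n\quad\text{in Case 2}.
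\end{equation}

In Nesterenko's theorem \cite{N} of 1985, $\beta\geq\alpha>0$ are free parameters. Suppose that $t_m$ increases to infinity, that $\limsup\log t_{m+1}/\log t_m=1$, and that there are integer points $\vec x_m$ and positive $c_1,c_2$ with
\begin{equation}\label{eq:Nhyp}
r(\vec x_m)\leq t_m,\qquad c_1t_m^{-\beta}\leq h(\vec x_m)\leq c_2t_m^{-\alpha}.
\end{equation}
Then, for every $\e>0$, all rational subspaces $\cL$ of dimension $d$ satisfy
\begin{equation}\label{eq:N}
\varphi(\cL)\gg H(\cL)^{-\delta(d)-\e},\qquad\delta(d)=\frac{1+\beta}{1+\beta-d(1+\beta-\alpha)}\,,
\end{equation}
as long as the denominator is positive. This is Theorem 1 of \cite{GM}, where a refinement for $d=n$ is also given. Simpler proofs and generalisations of the resulting linear independence criterion can be found in \cite{FZ,Ch,F,D}.

Our first aim is to show that the best possible exponent in \eqref{eq:N} is
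\begin{equation}\label{eq:Delta}
\Delta(d)=\frac{1+\beta}{1+\beta-\big(1+\frac\alpha\beta+\ldots+(\frac\alpha\beta)^{d-1}\big)(1+\beta-\alpha)}\,,
\end{equation}
and that no power bound holds if this denominator is not positive (Theorems \ref{t:nest} and \ref{t:nestopt}). Thus \eqref{eq:N} is improved whenever $d\geq2$ and $\beta>\alpha$. For instance, if $\alpha=3$ and $\beta=4$, then $\delta(2)=5$ and \eqref{eq:N} says nothing for $d=3$, whereas $\Delta(2)=10/3$ and $\Delta(3)=40/3$.

Our second aim is the sharp form of \eqref{eq:SS} for subspaces of every dimension. Set
\[
R_k=B-(B-\alpha)\sum_{i=0}^{n-k}g^{-i}\quad(0\leq k\leq N),\qquad
Q_{j,k}=B-\frac{N-k}{N-j}\big(B-[j]\big).
\]
We prove that, for $1\leq k\leq n$,
\begin{align}
\max(k,R_k)&\leq\xi_k\leq\min_{1\leq j\leq k}Q_{j,k}&&\text{in Case 1},\label{eq:main1}\\
\max_{1\leq j\leq k}Q_{j,k}&\leq\xi_k\leq\min(k,R_k,B)&&\text{in Case 2},\label{eq:main2}
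\end{align}
and that every value allowed by these inequalities occurs (Theorems \ref{t:ineq} and \ref{t:spec}). At the extreme value $k=n$ the bound $R_n=\alpha$ is \eqref{eq:SS}, the bound $Q_{2,n}$ is that of Bugeaud and Laurent, and the spectra are those asked for in \cite[Problems 1, 2]{Schl}. We take one intermediate exponent at a time. The joint spectrum of $\hat\omega$ and all the $\omega_j$ is not determined here.

\paragraph{}
Section \ref{sec:lemma} contains the main lemma and the proof of \eqref{eq:main1} and \eqref{eq:main2}. In Section \ref{sec:spectra} we construct the points which show that these inequalities are sharp, and we treat infinite exponents. Section \ref{sec:nest} deals with Nesterenko's theorem.

\section{Avoiding subspace lemma}\label{sec:lemma}

We first extend $r$ and $h$ to subspaces. Let $\vec u$ be a unit vector of $\ell$. Given a rational subspace $V$, write the exterior product of a basis of $V\cap\Z^N$ as $X'+\vec u\wedge X''$, with $X',X''$ in the exterior algebra of $\ell^\perp$, and set $r(V)=|X'|$, $h(V)=|X''|$. In particular, $r(\{0\})=h(\R^N)=1$. We have
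\[
H(V)^2=r(V)^2+h(V)^2,\qquad\varphi(V)=r(V)/h(V),\qquad r(V^\perp)=h(V).
\]
The angle between $\ell$ and $V$ is at most the angle between $\ell$ and any vector of $V$, so
\begin{equation}\label{eq:in}
r(V)h(\vec x)\leq h(V)r(\vec x)\qquad(\vec x\in V).
\end{equation}
If $\vec x\in\Z^N\setminus V$ and $W=V+\R\vec x$, then expanding the exterior product gives
\begin{equation}\label{eq:out}
r(W)\leq r(V)r(\vec x),\qquad h(W)\leq r(V)h(\vec x)+h(V)r(\vec x).
\end{equation}
We shall also use the following identities, which are immediate from the definition of $R_k$:
\begin{equation}\label{eq:R}
R_k=\frac{\alpha-[n-k]}{g^{n-k}}\,,\qquad R_{k+1}=1+gR_k=R_k+(B-\alpha)g^{k-n}\qquad(0\leq k\leq n).
\end{equation}

\begin{definition}
Let $\alpha,\beta>0$ and $c\geq1$ be arbitrary. A \emph{chain} consists of increasing positive numbers $t_m$ and integer points $\vec x_m$ such that
\begin{equation}\label{eq:chain}
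r(\vec x_m)\leq t_m,\qquad c^{-1}t_m^{-\beta}\leq h(\vec x_m)\leq c\,t_{m+1}^{-\alpha}.
\end{equation}
For a chain of the \emph{first kind} we require $m=0,1,\ldots$, $t_0\geq1$, $t_m\to\infty$, $\beta\geq\alpha$, and we set $J=[t_0,\infty)$. For a chain of the \emph{second kind} we require $m=-1,-2,\ldots$, $t_0\leq1$, $t_m\to0$, $\beta\leq\alpha$, and that $\ell$ lie in no proper rational subspace; we set $J=(0,t_0]$.
\end{definition}

For both kinds $t^\alpha\leq t^\beta$ on $J$. A proper rational subspace contains only finitely many points of a chain of the second kind, by \eqref{eq:in} and the bound $r(\vec x_m)/h(\vec x_m)\leq ct_m^B$.

The following lemma is proved by adjoining one point at a time, as in \cite{N}. The gain comes from measuring the enlarged subspace at the scale at which the chain first enters it.

\begin{lemma}\label{l:avoid}
Let a chain be given, with $\alpha<B$. Let $0\leq k\leq n$, $R_k\geq0$ and $t\in J$. If a rational subspace $V$ of dimension $k$ contains no point $\vec x_m$ with $t_m<t$, then
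\[
\|V\|_t:=r(V)+t^{1+\alpha}h(V)\geq(2c^2)^{k-N}\min(1,t_0^{-\alpha})\,t^{R_k}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R} we have $0\leq R_k<\ldots<R_n=\alpha$. We use descending induction on $k$. If no $t_m$ is less than $t$, then $t=t_0\geq1$ and the claim follows from $\|V\|_t\geq H(V)\geq1$. Otherwise choose $m$ with $t_m<t\leq t_{m+1}$ and set $W=V+\R\vec x_m$. By \eqref{eq:out},
\begin{equation}\label{eq:hW}
h(W)\leq ct^{-\alpha}\|V\|_t.
\end{equation}
If $k=n$, then $h(W)=1$ and we are done.

Let $k<n$. Let $l$ be the least index with $\vec x_l\in W$, and set $s=t_l$. Since $s<t$, we have $\vec x_l\notin V$, so $W=V+\R\vec x_l$. From \eqref{eq:out}, \eqref{eq:in} and \eqref{eq:hW} we get
\begin{gather*}
r(W)\leq s\|V\|_t,\qquad r(W)\leq cs^{1+\beta}h(W)\leq c^2s^{1+\beta}t^{-\alpha}\|V\|_t,\\
s^{1+\alpha}h(W)\leq cs(s/t)^\alpha\|V\|_t\leq cs\min(1,s^\beta t^{-\alpha})\|V\|_t.
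\end{gather*}
As $0\leq R_k/\alpha\leq1$, it follows that
\[
\|W\|_s\leq2c^2s\min(1,s^\beta t^{-\alpha})\|V\|_t
\leq2c^2s\,(s^\beta t^{-\alpha})^{R_k/\alpha}\|V\|_t
=2c^2s^{R_{k+1}}t^{-R_k}\|V\|_t.
\]
By the choice of $l$ the induction hypothesis applies to $W$ and $s$, and the claim follows.
\end{proof}

\begin{corollary}\label{c:angle}
Let a chain be given, with $\alpha<B$, and let $0\leq k\leq n$, $R_k>0$. If the chain is of the first kind, then every rational $\cL$ of dimension $d=N-k$ satisfies
\[
\varphi(\cL)\geq c^{-1}\big(2(2c^2)^dt_0^\alpha H(\cL)\big)^{-B/R_k}.
\]
If it is of the second kind, then $\varphi(\cL)\gg H(\cL)^{-B/(B-R_k)}$ for all rational $\cL$ of dimension $k$.
\end{corollary}

\begin{proof}
Write $\varphi=\varphi(\cL)$. For the first kind we may assume $c\varphi t_0^B\leq1$, since $R_k\leq\alpha$. Take any $t\geq t_0$ with $c\varphi t^B\leq1$ and set $V=\cL^\perp$, so that $h(V)=\varphi r(V)$. If $t_m<t$, then $h(\vec x_m)>\varphi t_m\geq\varphi r(\vec x_m)$, whence $\vec x_m\notin V$ by \eqref{eq:in}. Also $\|V\|_t\leq2H(\cL)$. Lemma \ref{l:avoid} gives $t^{R_k}\leq2(2c^2)^dt_0^\alpha H(\cL)$. Thus $t$ is bounded, so $\varphi>0$, and we take $t=(c\varphi)^{-1/B}$.

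For the second kind we may assume that $t=(\varphi/c)^{1/B}$ belongs to $J$. By \eqref{eq:in}, $\cL$ contains no $\vec x_m$ with $t_m<t$. Hence $t^{R_k}\ll\|\cL\|_t\leq(c+1)t^BH(\cL)$, as required.
\end{proof}

For the opposite estimates we need subspaces spanned by consecutive points. Such subspaces are the main tool of \cite{MM} and \cite{NPR}, and the next lemma is a variant of the arguments used there.

\begin{lemma}\label{l:span}
Let a chain be given, with $c=1$ and $h(\vec x_m)=t_{m+1}^{-\alpha}$ for all $m$. If the span $V$ of $\vec x_m,\vec x_{m+1},\ldots,\vec x_M$ has dimension $k$ and $[k-1]\leq\alpha$, then
\[
h(V)\leq2^{k-1}t_{m+1}^{[k-1]-\alpha}.
\]
\end{lemma}

\begin{proof}
For $k=1$ this is clear. For $k\geq2$ let $l$ be the largest index such that $\vec x_l,\ldots,\vec x_M$ span $V$. The span $U$ of $\vec x_{l+1},\ldots,\vec x_M$ has dimension $k-1$, and $r(U)\leq h(U)t_{l+1}t_{l+2}^\alpha$ by \eqref{eq:in}. By \eqref{eq:out} and induction,
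\[
h(V)\leq r(U)t_{l+1}^{-\alpha}+h(U)t_{l+1}\leq2h(U)t_{l+2}^\alpha t_{l+1}^{1-\alpha}\leq2^{k-1}t_{l+2}^{[k-2]}t_{l+1}^{1-\alpha}.
\]
It remains to note that $t_{l+2}\leq t_{l+1}^g$ by \eqref{eq:chain}, that $1+g[k-2]=[k-1]$, and that $l\geq m$.
\end{proof}

\begin{theorem}\label{t:ineq}
Inequalities \eqref{eq:main1} and \eqref{eq:main2} hold for $1\leq k\leq n$.
\end{theorem}

\begin{proof}
\emph{Step 1: A chain of minimal points.} Call a nonzero integer point minimal if no other nonzero integer point, apart from its negative, has both $r$ and $h$ at most as large. Up to sign, the minimal points form a sequence $(\vec x_m)_{m\in\Z}$ along which $r$ increases from $0$ to $\infty$ and $h$ decreases from $\infty$ to $0$. No nonzero integer point has $r<r(\vec x_{m+1})$ and $h<h(\vec x_m)$.

Let $m\to+\infty$ in Case 1 and $m\to-\infty$ in Case 2. Take $(\alpha',\beta')$ close to $(\alpha,\beta)$, with $\alpha'<\alpha$, $\beta'>\beta$ in Case 1 and $\alpha'>\alpha$, $\beta'<\beta$ in Case 2. By the definition of the exponents we eventually have
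\[
r(\vec x_m)^{-\beta'}\leq h(\vec x_m)\leq r(\vec x_{m+1})^{-\alpha'},
\]
and along a subsequence $h(\vec x_m)=r(\vec x_m)^{-\beta+o(1)}$. Set $t_{m+1}=h(\vec x_m)^{-1/\alpha'}$. After truncating and renumbering we obtain a chain as in Lemma \ref{l:span}, with parameters $\alpha',\beta'$. It is of the first kind in Case 1 and of the second kind in Case 2.

\emph{Step 2: The bounds $k$, $B$ and $R_k$.} Clearly $0\leq\xi_k\leq B$ and $\xi_1=1$. By \eqref{eq:SL} the sequences
\begin{equation}\label{eq:mono}
\xi_k/k\qquad\text{and}\qquad(B-\xi_k)/(N-k)
\end{equation}
are nondecreasing in Case 1 and nonincreasing in Case 2. This gives the bound $k$.

For the bound $R_k$ in Case 1 we may assume $R_k>0$. In Case 2 we may assume $\alpha<B$, since otherwise $R_k\geq B$, and we have $R_k>0$ by \eqref{eq:MM} and \eqref{eq:R}. Apply Corollary \ref{c:angle} and let $(\alpha',\beta')\to(\alpha,\beta)$. We get $1+\omega_{n-k}\leq B/R_k$ in Case 1 and $1+\omega_{k-1}\leq B/(B-R_k)$ in Case 2. These mean $\xi_k\geq R_k$ and $\xi_k\leq R_k$ respectively.

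\emph{Step 3: The bounds $Q_{j,k}$.} By the monotonicity of \eqref{eq:mono} it suffices to prove, for all $k$, that $\xi_k\leq[k]$ in Case 1 and $\xi_k\geq[k]$ in Case 2. We may assume $[k-1]<\alpha$. In Case 2 this follows from \eqref{eq:MM}, and in Case 1 the opposite inequality gives $[k]\geq B\geq\xi_k$. Then $[k-1]'<\alpha'$, where the prime refers to $g'=\beta'/\alpha'$.

For large $|m|$ there is $M\geq m$ such that the points $\vec x_m,\ldots,\vec x_M$ of the chain span a subspace $V_m$ of dimension $k$. Indeed, in Case 2 the chain spans $\R^N$. In Case 1 the spans of its tails would otherwise stabilise at a subspace $V$ of dimension less than $k$. Lemma \ref{l:span} would then give $h(V)=0$, contrary to $h(\vec x_m)>0$.

Set $E=\beta(1-[k-1]'/\alpha')\in(0,B)$ and $\rho=r(\vec x_m)$. Along the subsequence from Step 1, Lemma \ref{l:span} and \eqref{eq:in} give
\[
0<h(V_m)\leq\rho^{-E+o(1)},\qquad0<r(V_m)\leq\rho^{B-E+o(1)}.
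\]
In Case 1, $\rho\to\infty$ and the subspaces $V_m^\perp$ show that $\omega_{n-k}\geq E/(B-E)$, that is, $\xi_k\leq B-E$. In Case 2, $\rho\to0$ and the subspaces $V_m$ show that $\omega_{k-1}\geq(B-E)/E$, that is, $\xi_k\geq B-E$. Finally, $B-E\to[k]$ as $(\alpha',\beta')\to(\alpha,\beta)$.
\end{proof}

\section{Spectra of the triples of exponents}\label{sec:spectra}

\begin{theorem}\label{t:spec}
In either Case, let positive $\alpha,\beta$ satisfy \eqref{eq:MM}, let $1\leq k\leq n$, and let $\xi$ lie between the respective bounds in \eqref{eq:main1} or \eqref{eq:main2}. Then there is $\pmb\theta\in\R^n$ with these values of $\alpha,\beta$ and with $\xi_k=\xi$. Moreover, each of the two bounds is attained for all $k$ by a single $\pmb\theta$.
\end{theorem}

\subsection{Systems and moves}

For $\vec b\in\R^N$ write $S_k(\vec b)=b_1+\ldots+b_k$. Inequalities between vectors are coordinatewise. A \emph{system} is a continuous piecewise linear map $\vec P$ from an interval to $\R^N$ with the following properties:
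\begin{itemize}
\item $P_1(q)\leq\ldots\leq P_N(q)$ and $S_N(\vec P(q))=q$;
\item on each linear piece some components coincide and grow, and the others are constant;
\item the common value of the growing components, called the \emph{level}, never jumps upwards.
\end{itemize}
Nonnegative systems are generalised $N$-systems in the sense of \cite[Definition 4.5]{R2}. We use the following result, which rests on \cite{R1}; see \cite[Proposition 3.1, Theorem 4.2, Corollary 4.7]{R2}.

\begin{roy}
Let $\vec P$ be a system on $[q_0,\infty)$ with $P_1\geq0$ and $P_1\to\infty$. Then there is $\pmb\theta$, with $1,\theta_1,\ldots,\theta_n$ linearly independent over $\Q$, such that the logarithms $L_i(q)$ of the successive minima of the body $|\vec x|\leq1$, $h(\vec x)\leq e^{-q}$ with respect to $\Z^N$ satisfy $L_i=P_i+O(1)$. For this $\pmb\theta$,
\[
\liminf\frac{S_k(\vec P(q))}q=\frac1{1+\omega_{n-k}}\,,\quad
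\limsup\frac{P_1(q)}q=\frac1{1+\hat\omega}\,,\quad
\liminf\frac{P_N(q)}q=\frac1{1+\hat\lambda^{-1}}\,.
\]
\end{roy}

If $\vec P$ is a system, so is its \emph{reflection} $q\mapsto-(P_N(-q),\ldots,P_1(-q))$. In Case 2 we shall build a system with negative values and reflect it.

Let $\vec b\leq\vec b'$ be distinct vectors with nondecreasing coordinates, and suppose that $\bigcup_i[b_i,b_i')$ is an interval. This holds, for example, if $b_{i+1}\leq b_i'$ for all $i\leq n$. As $y$ runs through this interval, the formula $P_i=\min(\max(y,b_i),b_i')$ defines a system with level $y$, parametrised by the sum of its components. We call it the \emph{move} from $\vec b$ to $\vec b'$.

The indices of the growing components form a block, both ends of which are nondecreasing in $y$. Hence every $S_k(\vec P(q))$ is concave along a move. In particular, an inequality $S_k\geq\psi q$ valid at both ends of a move is valid throughout it.

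\subsection{Cycles}\label{sec:cycles}

In this subsection $g\neq1$, $\eta$ is the sign of $g-1$, and we assume only that $\eta\alpha\leq\eta[n]$. Equivalently, $\eta B\leq\eta[N]$.

A \emph{state} is a vector $\vec b$ with nondecreasing coordinates, with all $\eta b_i>0$ and with $S_N(\vec b)=\eta B$. Note that $gb_i>b_i$. A \emph{transition with factor $\sigma$} from a state $\vec b$ to a state $\vec b'$ is a move from $\vec b$ to $\sigma\vec b'$. It starts \emph{at the bottom} if its initial level is $b_1$, and ends \emph{at the top} if its final level is $\sigma b'_N$. After rescaling, two successive transitions form a system provided that the former ends at the top or the latter starts at the bottom.

Set $w_i=\eta g^{i-1}$. This sequence increases and $S_N(\vec w)\geq\eta B$, so there is a state $\vec a^*$ with $a_i^*=\min(w_i,\mu)$, where $\mu=a_N^*$. Fix $p\leq n$ such that $a_i^*=w_i$ for $i\leq p$ and $a_i^*=\mu$ for $i>p$.

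Call a state $\vec a$ \emph{admissible} if
\[
S_{k+1}(\vec a)\leq\eta+gS_k(\vec a)\qquad(0\leq k\leq n).
\]
This implies $S_k(\vec a)\leq\eta[k]$. Admissible states form a convex set, which contains $\vec a^*$ because $a_1^*\leq\eta$ and $a_{i+1}^*\leq ga_i^*$. For admissible $\vec a$ let $\Omega(\vec a)$ be the set of states $\vec b$ with
\[
S_k(\vec a)\leq S_k(\vec b)\leq\eta[k]\qquad(0\leq k\leq N).
\]
Since $S_k(\vec a)$ is convex in $k$, we have the following principle.
\begin{itemize}
\item[$(*)$] If $b_{l+1}=\ldots=b_{l'}$ and $S_k(\vec b)\geq S_k(\vec a)$ for $k=l$ and $k=l'$, then the same holds for $l\leq k\leq l'$.
\end{itemize}
In particular, $\vec a^*\in\Omega(\vec a)$. Also $b_N\geq\mu$ for every $\vec b\in\Omega(\vec a)$, since $(N-p)b_N\geq\eta B-\eta[p]=(N-p)\mu$.

\begin{lemma}\label{l:to}
Let $\vec a$ be admissible. Then $\vec a^*$ is joined to $\vec a$ by a nonempty finite sequence of transitions with factor $g$ between states of $\Omega(\vec a)$. Each of them starts at a level at most $\eta$ and ends at the top, and the first one starts at the bottom.
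\end{lemma}

\begin{proof}
We construct a predecessor of an arbitrary $\vec b\in\Omega(\vec a)$. Let $f_1\leq\ldots\leq f_N$ be the $N$ smallest of the numbers $\eta,gb_1,\ldots,gb_N$. Then $\vec f\leq g\vec b$ and, for $k\geq1$,
\[
S_k(\vec f)=\min\big(gS_k(\vec b),\,\eta+gS_{k-1}(\vec b)\big).
\]
By admissibility, $S_k(\vec a)\leq S_k(\vec f)\leq\eta[k]$. In particular $S_N(\vec f)\geq\eta B$, so there is a state $\vec b^-$ with $b_i^-=\min(f_i,y)$, where $y=b_N^-$. By $(*)$ it lies in $\Omega(\vec a)$, and hence $y\geq\mu$.

The number of $i$ with $b_i^-\leq z$ exceeds the number of $i$ with $gb_i\leq z$ exactly when $\min(y,\eta)\leq z<gb_N$. So there is a move from $\vec b^-$ to $g\vec b$, which starts at the level $\min(y,\eta)$ and ends at the top. If $\vec b^-=\vec a^*$, this level is $a_1^*$.

Now iterate the map $\vec b\mapsto\vec b^-$, beginning with $\vec a$. We have
\[
b_1^-\geq\min(a_1^*,gb_1),\qquad b_i^-\geq\min(\mu,gb_{i-1})\quad(i\geq2).
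\]
Since $g^ja_1>a_1^*$ for large $j$, the first coordinate is eventually at least $a_1^*$. Since $ga_{i-1}^*\geq a_i^*$, the same follows for the other coordinates in turn. A state which is at least $\vec a^*$ equals $\vec a^*$.
\end{proof}

\begin{lemma}\label{l:from}
Let $\vec a$ be admissible and $\vec b\in\Omega(\vec a)$. Suppose that $b_{i+1}\leq\sigma w_i$ for $1\leq i\leq n$, where $\sigma>0$ and $\eta(\sigma-1)>0$. Then $\vec b$ is joined to $\vec a^*$ by finitely many transitions between states of $\Omega(\vec a)$, all starting at the bottom. The first has factor $\sigma$ and the others have factor $g$. If $\vec b\leq\vec w$, the hypothesis holds with $\sigma=g$.
\end{lemma}

\begin{proof}
There is a move from $\vec b$ to $\sigma\vec w$ with initial level $b_1$. At the level $\sigma\mu$ it has $\vec P\geq\sigma\vec a^*$. We may therefore stop it at a level $y\leq\sigma\mu$ at which $q=\sigma\eta B$. It then ends at $\sigma\vec b^+$, where $\vec b^+\leq\vec w$ is a state.

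There are $l\leq l'$ such that $b_i^+=w_i$ for $i\leq l$, $b_i^+=y/\sigma$ for $l<i\leq l'$, and $b_i^+=b_i/\sigma\leq b_i$ for $i>l'$. Thus $S_k(\vec b^+)=\eta[k]$ for $k\leq l$ and $S_k(\vec b^+)\geq S_k(\vec b)$ for $k\geq l'$. By $(*)$, $\vec b^+\in\Omega(\vec a)$.

Repeat this step with $\sigma=g$. After $j$ further steps the $i$-th coordinate is at most $\min(w_i,\max(\mu,g^{-j}b_i^+))$, which equals $a_i^*$ for large $j$.
\end{proof}

A \emph{cycle through $\vec a$} is the sequence from Lemma \ref{l:to}, followed by transitions between states of $\Omega(\vec a)$ which start at the bottom and lead back to $\vec a^*$. After rescaling, any cycles can be joined into a system. By concavity, on a cycle through $\vec a$ we have
\begin{equation}\label{eq:cycle}
S_k(\vec P(q))\geq\frac{\eta S_k(\vec a)}B\,q\qquad(1\leq k\leq n),
\end{equation}
with equality for all $k$ at the state $\vec a$.

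If $\vec a\leq\vec w$, Lemma \ref{l:from} provides a cycle through $\vec a$ in which every transition has factor $g$ and starts at a level at most $\eta$. For $\eta=1$ this applies to every admissible state, because $a_{k+1}\leq1+(g-1)S_k(\vec a)\leq1+(g-1)[k]=g^k$.

\subsection{Proof of Theorem \ref{t:spec}}

If $g=1$, then $\alpha=\beta=n$, both bounds equal $k$, and any $\pmb\theta$ with $\omega=n$ will do. So let $g\neq1$. Then $\eta=1$ in Case 1 and $\eta=-1$ in Case 2. By \eqref{eq:MM} we have $\eta B\geq\eta(1+ng)$, so $\mu\geq\eta g$ and we may take $p\geq2$.

\paragraph{Step 1: From a cycle to a point.}
Let $\vec a$ be admissible with $a_1=\eta$. All states of $\Omega(\vec a)$ then have first coordinate $\eta$. On a transition with factor $g$ between such states we have $P_1\leq\eta g$ and $q\geq P_1+\eta\beta$, whence
\begin{equation}\label{eq:unif}
q\geq(1+\alpha)P_1(q).
\end{equation}
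As $a_2^*=\eta g$, equality holds in the first transition of a cycle when $P_1$ reaches $\eta g$.

Suppose that there is a cycle through $\vec a$ on which \eqref{eq:unif} holds. This is so if $\vec a\leq\vec w$. Repeat this cycle on a half-line $[q_0,\infty)$ in Case 1. In Case 2 repeat it on a half-line $(-\infty,-q_0]$ and reflect. By \eqref{eq:cycle} and \eqref{eq:unif}, Roy's theorem gives a point with the prescribed $\alpha,\beta$ and with
\[
\xi_k=\eta S_k(\vec a)\qquad(1\leq k\leq n).
\]
For $\vec a=\vec a^*$ we get $\xi_k=Q_{\min(k,p),k}$. By Theorem \ref{t:ineq} this must be the upper bound in \eqref{eq:main1}, or the lower bound in \eqref{eq:main2}. It remains to deform $\vec a^*$ continuously until the other bound is reached.

\paragraph{Step 2: Case 1.}
By \eqref{eq:R} and \eqref{eq:MM} the sequence $\max(k,R_k)$ is convex and takes the values $0,1,B$ at $k=0,1,N$. So it is the sequence of partial sums of a state with first coordinate $1$. This state is admissible by \eqref{eq:R}. Step 1 applies to every point of the segment joining it to $\vec a^*$, which settles Case 1.

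\paragraph{Step 3: Case 2.}
Here $[N]\leq B\leq N$ and $B-\alpha=1-(1-g)\alpha\leq g^n$. For $0<\kappa\leq1$ with $\kappa g^n\geq B-\alpha$ define $\vec v(\kappa)$ by
\[
S_k(\vec v(\kappa))=\min\Big(k,\ B-\kappa\sum_{i=k}^ng^i\Big)\qquad(0\leq k\leq N).
\]
Then $v_1(\kappa)=1$, the sum of the coordinates is $B$, and for some $l$
\[
\vec v(\kappa)=(1,\ldots,1,z,\kappa g^l,\ldots,\kappa g^n),\qquad\kappa g^{l-1}\leq z\leq1,
\]
with $z$ in position $l$. The state $-\vec v(\kappa)$ is admissible. Indeed, $k+1\geq1+gk$, and the corresponding inequality for the second term of the minimum reduces to $\kappa g^n\geq B-\alpha$. Also $-\vec v(\kappa')\in\Omega(-\vec v(\kappa))$ for $\kappa\leq\kappa'\leq1$. Since $-\vec v(1)\leq\vec w$, Step 1 applies to the whole segment between $\vec a^*$ and $-\vec v(1)$.

Let us show that it applies to $-\vec v$, where $\vec v=\vec v(\kappa)$ and $\kappa<1$. We need a way back to $\vec a^*$ which respects \eqref{eq:unif}. The function
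\[
F(y)=\sum_{i=2}^N\min(v_i,y)-\alpha y
\]
is concave, $F(0)=0$, and $F(g)\leq\beta-\alpha g=0$. Let $\sigma$ be the least number in $[\kappa g,g]$ with $F(\sigma)\leq0$. Then $F\leq0$ on $[\sigma,1]$.

Consider any transition with factor $\sigma$ from $-\vec v$ to a state with first coordinate $-1$. While $P_1=-y$ grows from $-1$ to $-\sigma$, we have $-q=(1+\alpha)y+F(y)$. Afterwards $P_1$ is constant and $q$ increases. So \eqref{eq:unif} holds on this transition.

If $\sigma=\kappa g$, then $-v_{i+1}\leq\sigma w_i$ for all $i\leq n$, and Lemma \ref{l:from} leads to $\vec a^*$.

If $\sigma>\kappa g$, then $F(\sigma)=0$. Set $\kappa'=\kappa g/\sigma\in[\kappa,1)$ and compare the vectors
\[
\sigma\vec v(\kappa')\qquad\text{and}\qquad\big(\min(v_2,\sigma),\ldots,\min(v_N,\sigma),\kappa g^N\big).
\]
Both have the form $(\sigma,\ldots,\sigma,z,\kappa g^{l+1},\ldots,\kappa g^N)$ with $\kappa g^l\leq z\leq\sigma$, and vectors of this form are totally ordered by their sums. The first has sum $\sigma B$. The second has sum $\alpha\sigma+\kappa g^N\geq\sigma(\alpha+\kappa g^n)\geq\sigma B$. Hence $\sigma v_i(\kappa')\leq v_{i+1}$ for $i\leq n$. So there is a transition with factor $\sigma$ from $-\vec v$ to $-\vec v(\kappa')$ starting at the bottom.

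In this situation $v_2=1$, since otherwise $F(\kappa g)=\kappa g([n]-\alpha)\leq0$. So $F(\sigma)=0$ gives $\alpha\sigma\leq\sigma+\beta-1$. As $\alpha\geq[n]>1$, we get $\sigma\leq(\beta-1)/(\alpha-1)<g$. Thus $\kappa'/\kappa$ is bounded below by a constant greater than $1$. After finitely many such transitions the case $\sigma=\kappa g$ occurs, and the cycle is complete.

If $\alpha<B$, the value $\kappa=(B-\alpha)g^{-n}$ gives $\xi_k=\min(k,R_k)$, which is the upper bound in \eqref{eq:main2}. If $\alpha\geq B$, that bound is $\min(k,B)$ and is the limit of $S_k(\vec v(\kappa))$ as $\kappa\to0$. We attain it by using in Step 1 a sequence of cycles with $\kappa\to0$. The theorem is proved.\qed

\subsection{Infinite exponents}

If $\lambda=\infty$, all the $\omega_j$ are infinite by \eqref{eq:SL}, and $\hat\lambda$ takes every value in $[1/n,1]$ (see \cite{MM}). The next statement therefore completes the description of both spectra. Its necessity part is contained in \cite{BL}.

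\begin{proposition}
Let $2\leq k\leq n$. The pairs $(\hat\omega,\omega_{n-k})$ which occur with $\omega=\infty$ are exactly those satisfying
\[
n\leq\hat\omega\leq\infty,\qquad0\leq\frac1{1+\omega_{n-k}}\leq1-\frac{N-k}{n-1}\,(1-\hat\omega^{-1}).
\]
\end{proposition}

\begin{proof}
Let $1<\alpha<\hat\omega$, let $V$ be spanned by consecutive minimal points $\vec x_m,\vec x_{m+1}$, and set $t=h(\vec x_m)^{-1/\alpha}$. Along a subsequence $r(\vec x_m)=t^{o(1)}$ and $r(\vec x_{m+1})\leq t$, so \eqref{eq:out} gives $r(V)\leq t^{1+o(1)}$ and $h(V)\leq2t^{1-\alpha}$. Hence $\omega_{n-2}\geq\hat\omega-1$. This is the bound for $k=2$, and \eqref{eq:SL} gives the others.

Conversely, take nondecreasing sequences $g_\nu\geq\alpha_\nu\geq n$ with $g_\nu\to\infty$ and with $\alpha_\nu$ tending to the prescribed $\hat\omega$. Set $\beta_\nu=g_\nu\alpha_\nu$. Then $\vec a_\nu^*=(1,g_\nu,\mu_\nu,\ldots,\mu_\nu)$, where $\mu_\nu=g_\nu(\alpha_\nu-1)/(n-1)$. As $\vec a^*_{\nu+1}\geq\vec a^*_\nu$, there is a move from $\vec a_\nu^*$ to $g_\nu\vec a_{\nu+1}^*$. It starts at the bottom and satisfies \eqref{eq:unif} with $\alpha=\alpha_\nu$. Such moves join cycles from Step 2 with varying parameters into one system. The bounds in \eqref{eq:main1}, divided by $1+\beta_\nu$, tend to the two bounds in the statement. So we can choose the cycles through states $\vec a_\nu$ with $S_k(\vec a_\nu)/(1+\beta_\nu)$ tending to any prescribed value between them, and apply Roy's theorem.
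\end{proof}

\section{Nesterenko's theorem}\label{sec:nest}

From now on $\beta\geq\alpha>0$ are arbitrary, and linear independence is not assumed. The denominator in \eqref{eq:Delta} is $R_{N-d}$. By \eqref{eq:R} it is positive exactly when $\alpha>[d-1]$.

\subsection{The best possible exponent}

We state the theorem in a form which is explicit and has no $\e$. The original hypothesis is considered in Section \ref{sec:gaps}.

\begin{theorem}\label{t:nest}
Let $c\geq1$ and let $1\leq t_0<t_1<\ldots$ tend to infinity. Suppose that for every $m\geq0$ there is $\vec x_m\in\Z^{n+1}$ with
\[
r(\vec x_m)\leq t_m,\qquad c^{-1}t_m^{-\beta}\leq h(\vec x_m)\leq c\,t_{m+1}^{-\alpha}.
\]
If $d\geq1$ and $\alpha>[d-1]$, then every rational subspace $\cL$ of dimension $d$ satisfies
\[
\varphi(\cL)\geq c^{-1}\big(2(2c^2)^d\,t_0^\alpha\,H(\cL)\big)^{-\Delta(d)}.
\]
\end{theorem}

\begin{proof}
This is Corollary \ref{c:angle} for a chain of the first kind and $k=N-d$.
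\end{proof}

Taking $\cL=\R^{n+1}$, we see that the hypothesis can hold only if $\alpha\leq[n]$, in analogy with \eqref{eq:MM}. So the next statement covers all the parameters for which Theorem \ref{t:nest} is not vacuous.

\begin{theorem}\label{t:nestopt}
Let $\beta\geq\alpha>0$ and $\alpha\leq[n]$. There is $\pmb\theta\in\R^n$, with $1,\theta_1,\ldots,\theta_n$ linearly independent over $\Q$, which satisfies the hypothesis of Theorem \ref{t:nest} for some $c$ and $(t_m)$, and has the following properties for all $d=1,\ldots,n$. If $\alpha>[d-1]$, then $\varphi(\cL)\ll H(\cL)^{-\Delta(d)}$ for infinitely many rational $\cL$ of dimension $d$. If $\alpha\leq[d-1]$, then $\omega_{d-1}=\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: The system.} Let $\kappa_\nu$ be small positive numbers tending to $0$, and define $\vec a_\nu$ by $S_k(\vec a_\nu)=\max(\kappa_\nu k,R_k)$. This sequence is convex in $k$. It vanishes at $k=0$, as $R_0\leq0$, and equals $B$ at $k=N$.

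If $g>1$, the $\vec a_\nu$ are admissible states by \eqref{eq:R}. Starting at $q=B$, join the cycles through $\vec a_1,\vec a_2,\ldots$ described at the end of Section \ref{sec:cycles}, and set $s_m=g^m$.

If $g=1$, set $s_m=m$. For $\alpha=n$ take $P_i=q/N$. For $\alpha<n$ we use the construction of \cite[Section 5]{R2}. For each $\vec a=\vec a_\nu$ take the moves from $(a_1,\ldots,a_1)$ to $\vec a$ and from $\vec a$ to $(a_N,\ldots,a_N)$, and join them after rescaling. Here $a_1\leq B/N<1=a_N$. The inequality $P_N\leq q/B$ holds at the ends of these moves, and hence everywhere.

In all cases the level just after $q=Bs_m$ is at most $s_m$. Moreover, if $R_k>0$, then $S_k(\vec P(q))=R_kq/B$ for arbitrarily large $q$, and otherwise $\liminf S_k(\vec P(q))/q=0$. Let $\pmb\theta$ be given by Roy's theorem, with $|L_i-P_i|\leq C$. The last assertion of the theorem follows at once.

\emph{Step 2: The linear forms.} Let $m$ be large, $q=Bs_m$ and $K=N(2C+1)$. On $[q,q+K]$ the level is at most $s_m+K$, and some $P_j$ increases by at least $2C+1$. Hence $\tau=L_j(q)$ satisfies $\tau\leq s_m+K+C$ and $L_j(q+K)>\tau$.

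There are $j$ independent integer points with $|\vec x|\leq e^\tau$ and $h(\vec x)\leq e^{\tau-q}$. Since $L_j(q+K)>\tau$, one of them has $h(\vec x)>e^{\tau-q-K}$. Multiplying it by $\lceil e^{s_m-\tau}\rceil$ we obtain $\vec x_m$ with
\begin{equation}\label{eq:exact}
|\vec x_m|\ll e^{s_m},\qquad h(\vec x_m)\asymp e^{-\beta s_m}\asymp e^{-\alpha s_{m+1}}.
\end{equation}
After renumbering, this is the hypothesis of Theorem \ref{t:nest}, with $t_m$ a constant multiple of $e^{s_m}$.

\emph{Step 3: The subspaces.} Let $k=N-d$, $R_k>0$ and $\psi=R_k/B=1/\Delta(d)$. Take a large $q$ with $S_k(\vec P(q))=\psi q$, and let $V$ be spanned by points realising the first $k$ minima. By \eqref{eq:out}, $H(V)\ll e^{\psi q}$ and $0<h(V)\ll e^{(\psi-1)q}$. As $\psi<1$, we obtain infinitely many subspaces, and
\[
\varphi(V^\perp)=h(V)/r(V)\ll H(V)^{-1/\psi}=H(V^\perp)^{-\Delta(d)}.\qedhere
\]
\end{proof}

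\subsection{Concerning the original hypothesis}\label{sec:gaps}

The requirement $\limsup\log t_{m+1}/\log t_m=1$ can be relaxed without losing optimality. Nesterenko's setting is the case $\gamma=1$ of the following statement.

\begin{corollary}
Let $\beta\geq\alpha>0$ and $\gamma\geq1$. Suppose that \eqref{eq:Nhyp} holds for a sequence $t_m$ increasing to infinity with $\limsup\log t_{m+1}/\log t_m=\gamma$. Compute $\Delta(d)$ from \eqref{eq:Delta} with $\alpha/\gamma$ in place of $\alpha$. If its denominator is positive, then for every $\e>0$
\[
\varphi(\cL)\gg H(\cL)^{-\Delta(d)-\e}
\]
for all rational $\cL$ of dimension $d$. In every dimension $n$ in which the hypothesis can be met, neither the exponent nor the range of $d$ can be improved.
\end{corollary}

\begin{proof}
For $0<\alpha'<\alpha/\gamma$ we have $t_m^{-\alpha}\leq t_{m+1}^{-\alpha'}$ for large $m$. Theorem \ref{t:nest} with $\alpha'\to\alpha/\gamma$ gives the bound. It also shows that $(\alpha/\gamma,\beta)$ meets the condition of Theorem \ref{t:nestopt}.

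Take the point provided by that theorem for $(\alpha/\gamma,\beta)$, with its sequences $t_m$ and $\vec x_m$. If $\gamma=1$, then $\vec x_m$ satisfies \eqref{eq:Nhyp} with any $t\in[t_m,t_{m+1}]$ in place of $t_m$, so every large $t$ is covered. If $\gamma>1$, then by \eqref{eq:exact} the same holds for $t\in[t_m,t_m^{\beta/\alpha}]$, while $\log t_{m+1}\sim(\gamma\beta/\alpha)\log t_m$. For large $m$, the numbers $t_m$ together with the powers of $2$ lying in these segments form a sequence as required.
\end{proof}

\end{document}
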